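\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
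\newcommand{\cN}{\mathcal{N}}

\title{Quasi-Koszul Duality and Its Application to Finite EI Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L. Li proved a Koszul duality for graded algebras $A$ such that $A_0$ is self-injective and has a linear projective resolution. We give a form of this duality valid for every finite-dimensional $A_0$. For graded finite EI categories we also dispense with the linear resolution: we characterize the quasi-Koszul category algebras in every characteristic and prove Koszul duality for all of them. A counterexample shows that the duality does not extend to all quasi-Koszul algebras with $A_0$ self-injective.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a graded algebra over a field $k$, and put $E=\Ext_A^*(-,A_0)$ and $\Gamma=E(A_0)$. When $A_0$ is not semisimple, two classical descriptions of Koszul algebras \cite{BGS} cease to be equivalent. Following Li \cite{Li1}, we call $A$ \emph{Koszul} if $A_0$ has a linear projective resolution, and \emph{quasi-Koszul} if $A$ and $\Gamma$ are generated in degrees 0 and 1. The motivating examples are the algebras of finite EI categories, that is, finite categories in which every endomorphism is invertible. For a Koszul algebra with $A_0$ self-injective, Li proved \cite[Theorem 4.1]{Li1} that $\Gamma$ is Koszul and that $E$ is a duality between the two categories of Koszul modules. We study how far these two hypotheses can be relaxed.

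Several extensions are known. In \cite{Li2} it is enough that $A_0$ and $A_0^{\rm op}$ have finitistic dimension 0. Positselski \cite{Pos2} allows any base ring, but takes $A$ to be projective over it on one side. Madsen \cite{Madsen} needs no projectivity, but assumes that $A_0$ has finite global dimension, as do Haugland and Sand\o y \cite{HS} in their higher version. The framework of Green, Reiten and Solberg \cite{GRS} allows any finite-dimensional $A_0$; in the reformulation recalled in \cite{Madsen}, however, a biduality isomorphism is part of the definition.

Our first theorem has no hypothesis on the algebra $A_0$. Call a graded module $M$ \emph{diagonal} if $\ext_A^i(M,A_0[j])=0$ for $i\neq j$. Let $\cK(A)$ be the category of diagonal modules all of whose components have finite projective dimension over $A_0$, and write $E_\Gamma=\Ext^*_\Gamma(-,\Gamma_0)$.

\begin{theorem}\label{T1}
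Suppose that $A_0$ is diagonal and that each $A_n$ has finite projective dimension over $A_0$; every Koszul algebra has these properties. Then:
\begin{enumerate}
\item $\Gamma$ has the same two properties, and $E_\Gamma(\Gamma_0)\cong A$ as graded algebras.
\item $E$ and $E_\Gamma$ are mutually inverse dualities between $\cK(A)$ and $\cK(\Gamma)$, and these categories contain all Koszul modules.
\item A module $M\in\cK(A)$ is Koszul if and only if $E(M)$ is projective over $\Gamma_0$, and $E(M)$ is Koszul if and only if $M$ is projective over $A_0$.
\end{enumerate}
\end{theorem}

This contains the dualities of \cite{Li1,Li2}. Parts (1) and (2) are obtained by adapting Madsen's method.

Our main results concern the second hypothesis. Over a group algebra a module of finite projective dimension is projective. So for an EI category Theorem \ref{T1} still forces the stabilizer of each morphism, in the automorphism group of its target, to have order invertible in $k$. It turns out that a much weaker condition is the right one. Write $G_x=\Aut(x)$, and for a morphism $\varphi:x\to y$ put
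\[
G_x^\varphi=\{g\in G_x:\varphi g=\varphi\},\qquad G_y^\varphi=\{h\in G_y:h\varphi=\varphi\}.
\]
We call a finite EI category $\cE$ \emph{transversal} if $|G_y^\gamma\cap G_y^\beta|$ is invertible in $k$ for all non-isomorphisms $\gamma:x\to y$ and $\beta:y\to z$. Let $k\cE_0=\bigoplus_x kG_x$.

\begin{theorem}\label{T2}
For a finite EI category $\cE$, graded or not, the following are equivalent:
\begin{enumerate}
\item $\Ext^*_{k\cE}(k\cE_0,k\cE_0)$ is a finitely generated algebra;
\item $\Ext^*_{k\cE}(k\cE_0,k\cE_0)$ is finite-dimensional;
\item $\cE$ is transversal.
\end{enumerate}
\end{theorem}

The implication from (2) to (3) is the heart of the paper. Its proof uses Chern classes and an argument modelled on Quillen's \cite{Quillen}. It leads to a complete description of the quasi-Koszul categories. Below, $\Fac(\alpha)$ is the category of factorizations of $\alpha$ into two non-isomorphisms.

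\begin{theorem}\label{T3}
Let $\cE$ be a graded finite EI category, and let $\cD$ be the subcategory consisting of the identities and the non-isomorphisms. The following are equivalent:
\begin{enumerate}
\item $k\cE$ is quasi-Koszul;
\item $\cE$ is transversal and $k\cD$ is Koszul in the classical sense;
\item for each morphism $\alpha$ of length $n\geqslant2$, we have $\widetilde H_i(\Fac(\alpha);k)=0$ for $i\neq n-2$.
\end{enumerate}
If $\cE$ is a finite free EI category, then $k\cE$ is quasi-Koszul if and only if $\cE$ is transversal.
\end{theorem}

The last statement is the characterization sought in \cite[Section 6]{Li1}, where a sufficient condition was found. Condition (3) extends criteria of Polo \cite{Polo} and Woodcock \cite{Woodcock} for posets, and of Favero and Layeghi \cite{FL} for categories without nontrivial automorphisms.

Call a left or right $k\cE_0$-module \emph{admissible} if its value at $y$ is projective over $kG_y^\beta$ for every non-isomorphism $\beta:y\to z$. This applies to modules over both $k\cE$ and $\Gamma$.

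\begin{theorem}\label{T4}
Let $\cE$ be a graded finite EI category such that $A=k\cE$ is quasi-Koszul. Then $\Gamma$ is quasi-Koszul, $E_\Gamma(\Gamma_0)\cong A$, and $E$ is a duality between the admissible quasi-Koszul modules over $A$ and those over $\Gamma$. The admissible quasi-Koszul $A$-modules include all Koszul modules, and all quasi-Koszul modules that are linearizations of set-valued functors.
\end{theorem}

Here $A$ may have infinite projective dimension over $A_0$ on both sides (Example \ref{free}). One would like to have Theorem \ref{T4} for every quasi-Koszul algebra with $A_0$ self-injective, and for every quasi-Koszul module. Both statements are false.

\begin{theorem}\label{T5}
Suppose that $k^\times$ has an element of infinite order.
\begin{enumerate}
\item There are a finite-dimensional Koszul algebra $A$ with $A_0$ self-injective and a quasi-Koszul module $M$ such that $E(M)$ is not quasi-Koszul and $E_\Gamma E(M)\not\cong M$. In characteristic 2, $A$ is the algebra of a graded finite EI category.
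\item There is a finite-dimensional quasi-Koszul algebra $A$ with $A_0$ self-injective such that $\Gamma$ is not quasi-Koszul and $E_\Gamma(\Gamma_0)\not\cong A$. In characteristic 2, $A_0$ is a product of group algebras.
\end{enumerate}
\end{theorem}

We do not know whether such examples exist when $k$ is algebraic over a finite field.

Section 2 sets up a general duality and proves Theorem \ref{T1}. Section 3 compares an arbitrary graded algebra with a subalgebra whose degree 0 part is semisimple. In Section 4 these results are combined into a duality for quasi-Koszul algebras. Section 5 treats finite EI categories, and Section 6 contains the counterexamples.

Our conventions are as follows. The field $k$ is arbitrary. Graded algebras, and graded modules outside derived categories, are non-negatively graded with finite-dimensional components. Modules are left modules unless stated otherwise. We put $J=A_{\geqslant1}$ and $M[s]_i=M_{i-s}$, and write $\hom$ and $\ext$ for the degree-preserving versions of $\Hom$ and $\Ext$. An $A_0$-module is regarded as an $A$-module in degree 0. Since $\Gamma_0=A_0^{\rm op}$, a $\Gamma_0$-module is a right $A_0$-module. A module $M$ is \emph{Koszul} if it has a graded projective resolution whose $i$-th term is generated in degree $i$. It is \emph{quasi-Koszul} if it is generated in degree 0 and $\Gamma_1\cdot E(M)_i=E(M)_{i+1}$ for all $i\geqslant 0$.

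\section{Koszul Duality with Arbitrary Degree 0 Part}

In this section $A$ is any graded algebra. We have $\Ext^i_A(M,A_0)=\prod_j\ext^i_A(M,A_0[j])$, so $E(M)_i=\ext_A^i(M,A_0[i])$ when $M$ is diagonal. If $A_0$ is self-injective, then $\Hom_{A_0}(-,A_0)$ is an exact duality, and
\begin{equation}\label{exttor}
\ext_A^i(M,A_0[j])\cong\Hom_{A_0}(\Tor_i^A(A_0,M)_j,A_0).
\end{equation}

\begin{lemma}\label{gen}
\begin{enumerate}
\item If $A$ is generated in degrees 0 and 1, every quasi-Koszul module is diagonal.
\item Let $A_0$ be self-injective. Then every diagonal module is generated in degree 0. If $A_0$ is diagonal, then $A$ is generated in degrees 0 and 1.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{align*}
\hom_A(M,A_0[j])&=\Hom_{A_0}((M/JM)_j,A_0),\\
\ext^1_A(A_0,A_0[j])&=\Hom_{A_0}((J/J^2)_j,A_0).
\end{align*}
In (1), these show that $E(M)_0$ and $\Gamma_1$ lie in internal degrees 0 and 1 respectively, and Yoneda products add internal degrees. In (2), use that $A_0$ is a cogenerator.
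\end{proof}

Let $D(A)$ be the derived category of all graded $A$-modules, with suspension $\Sigma$. For $X\in D(A)$, let $X_n\in D(A_0)$ be its part of internal degree $n$.

\begin{proposition}\label{lift}
Suppose that $A_0$ is diagonal. There are contravariant triangle functors $F:D(A)\to D(\Gamma)$ and $G:D(\Gamma)\to D(A)$, with an adjunction $\Hom(X,GY)\cong\Hom(Y,FX)$, such that:
\begin{enumerate}
\item $F(X[1])\cong\Sigma F(X)[1]$ and $G(Y[1])\cong\Sigma G(Y)[1]$;
\item $H^i(FX)_j\cong\Hom(X,\Sigma^{i+j}A_0[j])$, with $\Gamma$ acting by Yoneda products; in particular $F(A_0)\cong\Gamma$ and $F(A)\cong\Gamma_0$;
\item $H^i(GY)_j\cong\Hom(Y,\Sigma^{i+j}\Gamma_0[j])$;
\item the unit $A_0\to GF(A_0)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the contravariant form of a construction of Keller \cite[7.3]{Keller}, used in \cite[3.2]{Madsen}. Let $P$ be a graded projective resolution of $A_0$, and let $C_j$ be the complex $\hom^\bullet_A(P,P[j])$. Under composition, $C=\bigoplus_jC_j$ is a dg algebra with an internal grading. The only cohomology of $C_j$ is $\Gamma_j$, in degree $j$. Thus $C'=\bigoplus_j\tau^{\leqslant j}C_j$ is a dg subalgebra, and $C\leftarrow C'\to\Gamma$ are quasi-isomorphisms. So $C'$ and $\Gamma$ have equivalent derived categories of internally graded dg modules. Lowering the cohomological degree by $j$ in internal degree $j$ identifies the latter category with $D(\Gamma)$.

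The actions of $A$ and $C'$ on $P$ commute. Let $F=\RHom_A(-,P)$ and $G=\RHom_{C'}(-,P)$, summed over all internal degrees and transported along this equivalence. Both sides of the adjunction compute the morphisms $X\otimes_kY\to P$ in the derived category of $A\otimes_kC'$. Statements (1) and (2) hold by construction, and (3) follows by taking $X=\Sigma^{-i}A[j]$ in the adjunction. Finally $F(A_0)$ corresponds to $C\simeq C'$, and the unit is the isomorphism $P\to\RHom_{C'}(C',P)$.
\end{proof}

Assume for the next two results that $A_0$ is diagonal. By (2) and (3), an $A$-module $M$ is diagonal if and only if $FM$ is a module, and then $FM\cong E(M)$. Likewise a $\Gamma$-module $L$ is diagonal if and only if $GL$ is a module.

Call $X\in D(A)$ \emph{reflexive} if the unit $X\to GFX$ is an isomorphism, and similarly for objects of $D(\Gamma)$. The reflexive objects form thick subcategories closed under degree shifts. By the triangle identities, $F$ and $G$ are mutually inverse dualities between these subcategories.

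\begin{lemma}\label{refl}
\begin{enumerate}
\item If the cohomology of $X$ lies in internal degrees $\geqslant n$, so does that of $FX$. The same holds for $G$.
\item A graded module over $A$ or $\Gamma$ is reflexive if all its components are reflexive.
\item If $A$ is reflexive, then $\Gamma_0$ is diagonal, $A\cong E_\Gamma(\Gamma_0)$ as graded algebras, and $GL\cong E_\Gamma(L)$ for every diagonal $\Gamma$-module $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): We may replace $X$ by $X_{\geqslant n}$. The module $A_0[j]$ has an injective resolution lying in internal degrees $\leqslant j$, so $\Hom(X,\Sigma^iA_0[j])=0$ for $j<n$. The argument for $G$ is the same.

(2): Each $M/M_{\geqslant n}$ is a finite extension of reflexive modules, hence reflexive. So the units of $M$ and of $M_{\geqslant n}$ have isomorphic cones. By (1), the cohomology of this cone lies in internal degrees $\geqslant n$. As $n$ is arbitrary, the cone is zero.

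(3): Since $G(\Gamma_0)\cong A$ is a module, $\Gamma_0$ is diagonal. For $a\in A_j$, let $\rho_a:A[j]\to A$ be right multiplication by $a$. The unit sends $a$ to $F\rho_a:\Gamma_0\to\Sigma^j\Gamma_0[j]$, so $a\mapsto F\rho_a$ is a bijection $A\to E_\Gamma(\Gamma_0)$. It is multiplicative because $\rho_{ab}=\rho_b\circ\rho_a[\deg b]$. By naturality of the adjunction, $a$ acts on $GL$ as the Yoneda product with $F\rho_a$.
\end{proof}

For a class $\cN$ of finite-dimensional $A_0$-modules, let $\langle\cN\rangle$ be the thick subcategory of $D(A_0)$ that it generates. Call $\cN$ \emph{closed} if every module in $\langle\cN\rangle$ belongs to $\cN$. Let $\cK(A,\cN)$ be the category of diagonal modules with all components in $\cN$.

\begin{proposition}\label{crit}
Let $\cN$ and $\cN'$ be closed classes of modules over $A_0$ and $\Gamma_0$, with all $A_n\in\cN$. Suppose that:
\begin{enumerate}
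\item[(a)] each $N\in\cN$ is reflexive, and $(FN)_n\in\langle\cN'\rangle$ for all $n$;
\item[(b)] each $N'\in\cN'$ is reflexive, and $(GN')_n\in\langle\cN\rangle$ for all $n$.
\end{enumerate}
Then $\Gamma_0$ is diagonal, $E_\Gamma(\Gamma_0)\cong A$, and $E$ and $E_\Gamma$ are mutually inverse dualities between $\cK(A,\cN)$ and $\cK(\Gamma,\cN')$.
\end{proposition}

\begin{proof}
By (a) and Lemma \ref{refl}(2), every $M\in\cK(A,\cN)$ is reflexive. In particular $A$ is reflexive, and Lemma \ref{refl}(3) applies. Since $GE(M)\cong M$ is a module, $E(M)$ is diagonal. By Lemma \ref{refl}(1), $E(M)_n\cong F(M/M_{>n})_n$. This is an iterated extension of the objects $\Sigma^j(FM_j)_{n-j}$ with $j\leqslant n$, so it lies in $\cN'$. Thus $E$ maps $\cK(A,\cN)$ to $\cK(\Gamma,\cN')$. The same argument with (b) applies in the other direction.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that all $A_n$ and all $M_n$ have finite projective dimension over $A_0$. Let $P^\bullet$ be the minimal graded projective resolution of $M$. Then each complex $Q(n)=(A_0\otimes_AP^\bullet)_n$ is bounded.
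\end{lemma}

\begin{proof}
By induction on $n$, there is an $m$ such that $P^i$ vanishes in degrees $<n$ for all $i\geqslant m$. Every $P^i_n$ has finite projective dimension, and hence so does $(\Omega^mM)_n$. The complex $\cdots\to P^{m+1}_n\to P^m_n$ is a projective resolution of $(\Omega^mM)_n$ over $A_0$ with radical differentials, so it is finite. It agrees with $Q(n)$ in homological degrees $\geqslant m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A Koszul module $M$ is clearly diagonal. The degree $n$ part of its linear resolution is a finite resolution of $M_n$ whose $i$-th term lies in $\add A_{n-i}$. For $M=A_0$ and $n\geqslant1$, this gives a finite resolution of $A_n$ by modules in $\add A_j$ with $j<n$. By induction, every Koszul algebra satisfies the hypotheses of the theorem. Under these hypotheses, the same resolution shows that every Koszul module lies in $\cK(A)$.

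Let $M\in\cK(A)$. By Lemma \ref{bounded}, $\Hom_{A_0}(Q(n),A_0)$ is a bounded complex of finitely generated projective $\Gamma_0$-modules with radical differentials. Its only cohomology is $E(M)_n$, in degree $n$. So $E(M)_n$ has finite projective dimension. By uniqueness of minimal complexes, $E(M)_n$ is projective if and only if $Q(n)$ is concentrated in degree $n$. This proves the first half of (3). Taking $M=A_0$, we see that each $\Gamma_n$ has finite projective dimension.

Now let $\cN$ and $\cN'$ be the classes of modules of finite projective dimension. They generate the perfect complexes and are closed. It suffices to check (a) and (b) of Proposition \ref{crit} on the generators $A_0$ and $\Gamma_0$. For $A_0$, use Proposition \ref{lift}(4) and the previous paragraph. Then $A$ is reflexive by Lemma \ref{refl}(2). Hence $\Gamma_0\cong FA$ is reflexive with $G(\Gamma_0)\cong A$, which gives (b). This proves (1) and (2). The second half of (3) is the first half applied to $\Gamma$ and $E(M)$.
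\end{proof}

If $A_0$ and $A_0^{\rm op}$ have finitistic dimension 0, then by (3) the categories $\cK(A)$ and $\cK(\Gamma)$ consist exactly of the Koszul modules, and we recover \cite[Theorem 1.2]{Li2}. In general, (3) with $M=A$ shows that $\Gamma$ is Koszul if and only if $A$ is projective over $A_0$. So the larger categories cannot be avoided.

\begin{example}
Let $A$ be given by the quiver $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ with $cba=0$, where $a,b$ have degree 1 and $c$ has degree 0. The non-projective summands of $A_0$ have the linear resolutions $Ae_4[2]\to Ae_2[1]\to Ae_1$ and $Ae_3[1]\to Ae_2$, so $A$ is Koszul. But $A_2=k\cdot ba$ is not projective over $A_0$, so $\Gamma$ is not Koszul.
\end{example}

\section{A Comparison with the Classical Theory}

Let $A$ be any graded algebra and $S\subseteq A_0$ a semisimple subalgebra containing 1. Put $B=S\oplus J$. Let $\reg_AM$ be the supremum of $j-i$ over all pairs with $\Tor_i^A(A_0,M)_j\neq0$. Since $S$ is semisimple, a graded $B$-module $M$ is Koszul if and only if $\reg_BM\leqslant0$.

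If $\reg_AM\leqslant d$, then $M$ is generated in degrees $\leqslant d$, and the kernel of a surjection onto $M$ from a module of regularity $\leqslant d$ has regularity $\leqslant d+1$. It follows that $\reg_AM\leqslant d$ if and only if the $i$-th term of the minimal resolution of $M$ is generated in degrees $\leqslant i+d$ for all $i$.

\begin{theorem}\label{classical}
The algebra $B$ is Koszul if and only if $\reg_AA_0\leqslant0$. In this case $\reg_AM=\reg_BM$ for every graded $A$-module $M$.
\end{theorem}

\begin{proof}
We use the exact sequence of $B$-modules
\begin{equation}\label{BA}
0\to B\to A\to A_0/S\to0,
\end{equation}
in which $A_0/S\in\add S$. We also use that for any resolution $P^\bullet\to M$ by $B$-modules, $\Tor^B_t(S,M)$ is filtered by subquotients of the groups $\Tor^B_{t-s}(S,P^s)$.

Suppose that $B$ is Koszul. By \eqref{BA}, a projective $A$-module generated in degrees $\leqslant d$ has $\reg_B\leqslant d$. So if $\reg_AM\leqslant d$, the minimal resolution over $A$ shows that $\reg_BM\leqslant d$. Conversely, let $\reg_BM\leqslant d$. Then the projective cover of $M$ over $A$ is generated in degrees $\leqslant d$, so its kernel has $\reg_B\leqslant d+1$. Iterating gives $\reg_AM\leqslant d$. In particular $\reg_AA_0=\reg_BA_0\leqslant 0$.

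Now suppose that $\reg_AA_0\leqslant0$. We prove by induction on $n$ that $\Tor_i^B(S,S)_j=0$ for $i<j\leqslant n$. This is vacuous for $n=0$. If it holds for $n$, then $\Tor_i^B(S,A)_j=0$ for $i<j\leqslant n$ by \eqref{BA}. The $s$-th term $P^s$ of the minimal resolution of $J$ over $A$ is generated in degrees between $1$ and $s+1$. Therefore $\Tor_i^B(S,P^s)_j=0$ for $i+s+1<j\leqslant n+1$. Hence
\[
\Tor_{t+1}^B(S,S)_j\cong\Tor^B_t(S,J)_j=0\qquad\text{for }t+1<j\leqslant n+1,
\]
which completes the induction.
\end{proof}

\begin{corollary}
Suppose that $A$ is projective over $A_0$. Then $A$ is Koszul if and only if $B$ is. In this case a graded $A$-module which is projective over $A_0$ is Koszul if and only if it is Koszul over $B$.
\end{corollary}

\begin{proof}
If $M$ is projective over $A_0$, so is $\Omega M$, and $(\Omega M)_0=0$. Inductively, $\Omega^iM$ vanishes in degrees $<i$. So $M$ is Koszul if and only if $\reg_AM\leqslant0$.
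\end{proof}

For directed categories this is contained in \cite[Section 5]{Li1}. Positselski \cite[Section 7]{Pos1} proved that Koszulity, in his sense, is independent of the degree 0 component, and Theorem \ref{classical} is a homological counterpart of his result.

\section{Quasi-Koszul Duality}

In this section $A_0$ is self-injective and $B$ is as in Section 3. We write $N^*=\Hom_{A_0}(N,A_0)$, and unadorned tensor products are over $A_0$.

\begin{definition}
A class $\cN$ of finite-dimensional $A_0$-modules is \emph{stable} for $A$ if:
\begin{enumerate}
\item[(S1)] $\cN$ contains the projective modules, is closed under direct summands, and contains the third term of a short exact sequence whenever it contains two of them;
\item[(S2)] $\Tor_1^{A_0}(J,N)=0$ and $A_n\otimes N\in\cN$ for all $N\in\cN$ and $n\geqslant1$.
\end{enumerate}
\end{definition}

For example, the projective modules form a stable class if $A$ is left projective over $A_0$, and all modules do if $A$ is right projective.

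Let $\cN$ be stable. It contains every $A_n$, and dimension shifting gives $\Tor_i^{A_0}(A,N)=0$ for $i>0$ and $N\in\cN$. So $A\otimes-$ takes a projective resolution of $N$ to a projective resolution of $A\otimes N$. Consequently
\begin{equation}\label{induced}
\Tor^A_i(A_0,A\otimes N)=0\quad(i>0),\qquad A_0\otimes_A(A\otimes N)=N .
\end{equation}
By (S1), $\cN$ is a thick subcategory of the stable module category of $A_0$. The latter is the quotient of the bounded derived category by the perfect complexes \cite[Theorem 2.1]{Rickard}. Hence $\cN$ is closed, and so is $\cN^*=\{N^*:N\in\cN\}$.

\begin{lemma}\label{bar}
Let $M$ be a graded module with components in a stable class $\cN$. Then $\Tor^A_*(A_0,M)$ is the homology of the bar complex with terms $J^{\otimes i}\otimes M$. The module $M$ is diagonal if and only if $\reg_AM\leqslant0$, and then $E(M)$ has components in $\cN^*$.
\end{lemma}

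\begin{proof}
The relative bar resolution of $M$ has terms $A\otimes J^{\otimes i}\otimes M$. By (S2), $J^{\otimes i}\otimes M$ has components in $\cN$. So by \eqref{induced} this resolution computes $\Tor^A_*(A_0,M)$. Since $J^{\otimes i}\otimes M$ vanishes in degrees $<i$, the second statement follows from \eqref{exttor}. If $M$ is diagonal, the sequence
\[
0\to\Tor_n^A(A_0,M)_n\to(J^{\otimes n}\otimes M)_n\to\cdots\to(J\otimes M)_n\to M_n\to0
\]
is exact, so its first term lies in $\cN$ by (S1).
\end{proof}

\begin{theorem}\label{stable}
Suppose that $A$ has a stable class $\cN$. The following are equivalent:
\begin{enumerate}
\item $A$ is quasi-Koszul;
\item $A_0$ is diagonal;
\item $B$ is Koszul.
\end{enumerate}
If they hold, then $\Gamma$ is quasi-Koszul and $E_\Gamma(\Gamma_0)\cong A$. Moreover, $E$ is a duality between the quasi-Koszul $A$-modules with components in $\cN$ and the quasi-Koszul $\Gamma$-modules with components in $\cN^*$. An $A$-module with components in $\cN$ is then quasi-Koszul if and only if it is diagonal, if and only if it is Koszul over $B$.
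\end{theorem}

\begin{proof}
By Lemma \ref{gen}, (1) implies (2). By Lemma \ref{bar} and Theorem \ref{classical}, (2) and (3) are equivalent, and they imply that a module with components in $\cN$ is diagonal if and only if it is Koszul over $B$. Assume (2) and (3). We check the hypotheses of Proposition \ref{crit} with $\cN'=\cN^*$.

Each $N\in\cN$ lies in $\add S$ as a $B$-module, so it is diagonal. Thus $FN\cong E(N)$ has components in $\cN^*$. To see that $N$ is reflexive, choose exact sequences $0\to N^m\to T^m\to N^{m+1}\to0$ with $N^0=N$ and $T^m$ projective over $A_0$. All $N^m$ lie in $\cN$. Let $Z^m$ be the cone of the unit of $N^m$. The modules $T^m$ are reflexive, so $Z^0\cong\Sigma^{-m}Z^m$. As $FN^m$ is a module, Proposition \ref{lift}(3) gives $H^i(GFN^m)_j=0$ for $i+j<0$. Hence $H^i(Z^m)_j=0$ for $i+j<-1$, and so $H^i(Z^0)_j=0$ for $i+j<m-1$. Since $m$ is arbitrary, $Z^0=0$. This proves (a).

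By \eqref{exttor} and \eqref{induced}, $F(A\otimes N)\cong N^*$. The module $A\otimes N$ has components in $\cN$, so it is reflexive by (a) and Lemma \ref{refl}(2). Therefore $N^*$ is reflexive and $G(N^*)\cong A\otimes N$. This proves (b).

We conclude that $\Gamma_0$ is diagonal, that $E_\Gamma(\Gamma_0)\cong A$, and that $E$ is a duality between $\cK(A,\cN)$ and $\cK(\Gamma,\cN^*)$. Both $A_0$ and $\Gamma_0$ are self-injective. By Lemma \ref{gen}(2), both algebras are generated in degrees 0 and 1, so both are quasi-Koszul. By the same lemma, every module in either category is generated in degree 0, and so is its dual. These modules are therefore quasi-Koszul. Conversely, quasi-Koszul modules are diagonal by Lemma \ref{gen}(1).
\end{proof}

\section{Finite EI Categories}

Let $\cE$ be a skeletal finite EI category. Put $A=k\cE$ and $A_0=\bigoplus_xkG_x$, and let $J$ be the span of the non-isomorphisms. The objects are partially ordered by $x\leqslant y$ if $\cE(x,y)\neq\emptyset$. The algebra $A_0$ is symmetric, so $N^*\cong\Hom_k(N,k)$, and $N$ is admissible if and only if $N^*$ is.

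We recall two notions from \cite{Li1}. A non-isomorphism is \emph{unfactorizable} if it is not a composite of two non-isomorphisms. The category is \emph{graded} if any two factorizations of a morphism into unfactorizable ones have the same length, and $A$ is then graded by length. It is \emph{free} if such factorizations are unique up to automorphisms of the intermediate objects.

\begin{lemma}\label{adm}
Let $\cE$ be transversal and let $N$ be an admissible $A_0$-module. Then $\Tor_1^{A_0}(J,N)=0$ and $J\otimes_{A_0}N$ is admissible. If $\cE$ is graded, the admissible modules form a stable class.
\end{lemma}

\begin{proof}
Let $x<y$. Decomposing $\cE(x,y)$ into right orbits $\gamma G_x$ gives
\[
\Tor_1^{kG_x}(k\cE(x,y),N(x))=\bigoplus_{\gamma}H_1(G_x^\gamma,N(x))=0 .
\]
Now let $\beta:y\to z$ be a non-isomorphism and put $K=G_y^\beta$. The group $K\times G_x$ acts on $U=k\cE(x,y)\otimes_kN(x)$ by $(h,g)(\gamma\otimes v)=h\gamma g^{-1}\otimes gv$. Thus $U$ is a direct sum of modules induced from $N(x)$ over the subgroups
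\[
L_\gamma=\{(h,g)\in K\times G_x:h\gamma=\gamma g\}.
\]
The projection $L_\gamma\to G_x$ has kernel $G_y^\beta\cap G_y^\gamma$, whose order is invertible in $k$. Its image lies in $G_x^{\beta\gamma}$, over which $N(x)$ is projective. Hence $N(x)$ is projective over $kL_\gamma$, and $U$ is projective over $k[K\times G_x]$. So its $G_x$-coinvariants $k\cE(x,y)\otimes_{kG_x}N(x)$ are projective over $kK$. Finally, (S1) holds because projective modules over group algebras are injective.
\end{proof}

For a morphism $\alpha:x\to z$, the objects of $\Fac(\alpha)$ are the triples $(y,\beta,\gamma)$, where $\gamma:x\to y$ and $\beta:y\to z$ are non-isomorphisms with $\beta\gamma=\alpha$. A morphism $(y,\beta,\gamma)\to(y',\beta',\gamma')$ is a morphism $\varphi:y\to y'$ with $\varphi\gamma=\gamma'$ and $\beta'\varphi=\beta$. This is a finite EI category, and the automorphism group of $(y,\beta,\gamma)$ is $G_y^\beta\cap G_y^\gamma$. By the (co)homology of a category we mean that of its classifying space.

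\begin{lemma}\label{fac}
For $i\geqslant2$ we have $\Tor_i^A(A_0,A_0)\cong\bigoplus_\alpha\widetilde H_{i-2}(\Fac(\alpha);k)$, where $\alpha$ runs over the morphisms with $\Fac(\alpha)$ nonempty. If $\cE$ is graded, the summand for $\alpha$ lies in degree equal to the length of $\alpha$.
\end{lemma}

\begin{proof}
Compute $\Tor^A_*(J,J)$ by the bar complex over the semisimple subalgebra $\bigoplus_xk1_x$. Its $n$-th term has as basis the composable strings $(\beta,\varphi_n,\dots,\varphi_1,\gamma)$ in which $\beta$ and $\gamma$ are non-isomorphisms. These are exactly the $n$-simplices of the nerves of the categories $\Fac(\alpha)$, and the differentials agree. So $\Tor_n^A(J,J)\cong\bigoplus_\alpha H_n(\Fac(\alpha);k)$. By dimension shifting, $\Tor_i^A(A_0,A_0)\cong\Tor^A_{i-2}(J,J)$ for $i\geqslant3$, while $\Tor_2^A(A_0,A_0)$ is the kernel of the multiplication $J\otimes_AJ\to J$.
\end{proof}

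The next two results concern an arbitrary finite EI category $\cF$, not necessarily skeletal. Fix a prime $p$, and let $H(-)$ be the commutative ring of even-degree cohomology with coefficients in $\mathbb F_p$. For $\varphi:u\to v$, put $\Aut(\varphi)=\{(g,h)\in\Aut(u)\times\Aut(v):\varphi g=h\varphi\}$. The following is an analogue of Quillen's $F$-isomorphism theorem \cite{Quillen}.

\begin{proposition}\label{quillen}
\begin{enumerate}
\item A homogeneous class in $H(\cF)$ whose restriction to every $\Aut(u)$ is zero is nilpotent.
\item Let $\zeta_u\in H(\Aut(u))$ be classes of a common degree such that, for each $\varphi:u\to v$, the pullbacks of $\zeta_u$ and $\zeta_v$ to $\Aut(\varphi)$ agree. Then for some power $q$ of $p$ there is a homogeneous class in $H(\cF)$ restricting to $\zeta_u^q$ for every $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the \emph{height} of $\cF$, the maximal length of a composable string of non-isomorphisms. In height 0 the category is a groupoid, and both statements are clear.

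Suppose that the height is positive. Let $\cG$ be the full subcategory on the objects which are not the source of a non-isomorphism, and let $\cF'$ be the full subcategory on the other objects. Then $\cG$ is a groupoid, and there are no morphisms from $\cG$ to $\cF'$. Let $\cL$ be the category whose objects are the morphisms $\varphi:u\to v$ with $u\in\cF'$ and $v\in\cG$, and whose morphisms are commutative squares. It is a finite EI category with automorphism groups $\Aut(\varphi)$. Both $\cF'$ and $\cL$ have smaller height than $\cF$.

A simplex of the nerve of $\cF$ lying in neither $\cF'$ nor $\cG$ has the form
\[
u_0\to\cdots\to u_r\to v_0\to\cdots\to v_s\qquad(u_i\in\cF',\ v_i\in\cG).
\]
These strings form a bisimplicial set $X_{r,s}$. Writing each such simplex as the join of its faces in $\cF'$ and $\cG$ exhibits the classifying space $|\cF|$ as the double mapping cylinder of $|\cF'|\leftarrow|X|\to|\cG|$. For $r=s$, the composites $u_i\to v_i$ form an $r$-simplex of the nerve of $\cL$. Since $\cG$ is a groupoid, this identifies the diagonal of $X$ with that nerve. So $|\cF|$ is the union of two open sets homotopy equivalent to $|\cF'|$ and $|\cG|$, whose intersection is homotopy equivalent to $|\cL|$.

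(1): By induction, some power of the class vanishes on both open sets. The square of this power is zero.

(2): By induction there are a power $q$ of $p$ and classes $a\in H(\cF')$ and $b\in H(\cG)$ restricting to the classes $\zeta_u^q$. The difference of their pullbacks to $\cL$ vanishes on every $\Aut(\varphi)$, so it is nilpotent by (1). Hence $a^{q'}$ and $b^{q'}$ agree on $\cL$ for some power $q'$ of $p$. By the Mayer--Vietoris sequence they extend to a class on $\cF$.
\end{proof}

\begin{corollary}\label{infinite}
Suppose that for each morphism $\varphi:u\to v$ of $\cF$, the stabilizers of $\varphi$ in $\Aut(u)$ and in $\Aut(v)$ have order prime to $p$. If some automorphism group of $\cF$ has order divisible by $p$, then $H^n(\cF;\mathbb F_p)\neq0$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Let $m$ be a power of $p$ divisible by the order of a Sylow $p$-subgroup of every $\Aut(u)$. Define a class function on $\Aut(u)$ by $\chi_u(g)=m$ if the order of $g$ is prime to $p$, and $\chi_u(g)=0$ otherwise. A nilpotent subgroup has the form $P\times Q$, with $P$ a $p$-group and $|Q|$ prime to $p$. On it, $\chi_u$ is $m/|P|$ times the inflation of the regular character of $P$. By Brauer's theorem \cite[Section 11.1]{Serre}, a class function whose restrictions to all nilpotent subgroups are virtual characters is a virtual character. So $\chi_u$ is one.

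By hypothesis, the projections of $\Aut(\varphi)$ to $\Aut(u)$ and $\Aut(v)$ have kernels of order prime to $p$. An element of $\Aut(\varphi)$ therefore has order prime to $p$ if and only if either of its images does. So $\chi_u$ and $\chi_v$ pull back to the same virtual character. Put $d=(p-1)m/p$. By naturality, the mod $p$ Chern classes $\zeta_u=c_d(\chi_u)$ satisfy the hypothesis of Proposition \ref{quillen}(2). Let $\zeta\in H(\cF)$ be the resulting class; it has positive degree.

Choose a subgroup $C$ of order $p$ in some $\Aut(u)$. Let $\omega\in H^2(C;\mathbb F_p)$ be the first Chern class of a nontrivial linear character; it is not nilpotent. On $C$ the character $\chi_u$ is $m/p$ times the regular character, so its total Chern class is
\[
\prod_{a\in\mathbb F_p}(1+a\omega)^{m/p}=(1-\omega^{p-1})^{m/p}=1-\omega^{d}.
\]
Thus $\zeta$ restricts to $(-\omega^d)^q$ on $C$, and all powers of $\zeta$ are nonzero.
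\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (2) implies (1). All syzygies of $A_01_x$ are supported on objects $>x$. So for $i>0$ we have $\Ext^i_A(A_01_x,A_01_y)=0$ unless $x<y$. Hence the positive part of $\Gamma$ is a nilpotent ideal, and (1) implies (2).

By the ungraded form of \eqref{exttor}, (2) says that $\Tor_i^A(A_0,A_0)=0$ for large $i$. Suppose that $\cE$ is transversal. By Lemma \ref{adm}, the argument of Lemma \ref{bar} shows that $\Tor_i^A(A_0,A_0)$ is a subquotient of $J^{\otimes i}$; this step does not use a grading. Since $J^{\otimes i}=0$ once $i$ reaches the number of objects, (2) holds.

Suppose that $\cE$ is not transversal, so that $k$ has characteristic $p>0$. Among the pairs of non-isomorphisms $x\to y\to z$ violating transversality, choose one for which the interval $[x,z]$ has as few objects as possible. Let $\alpha$ be the composite. Then $\Fac(\alpha)$ has an automorphism group of order divisible by $p$.

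Let $\varphi:(y_1,\beta_1,\gamma_1)\to(y_2,\beta_2,\gamma_2)$ be a non-isomorphism in $\Fac(\alpha)$. Its two stabilizers in $\Fac(\alpha)$ are contained in
\[
G_{y_1}^{\gamma_1}\cap G_{y_1}^{\varphi}\qquad\text{and}\qquad G_{y_2}^{\varphi}\cap G_{y_2}^{\beta_2}.
\]
These groups belong to the pairs $x\to y_1\to y_2$ and $y_1\to y_2\to z$, whose intervals are smaller than $[x,z]$. So they have order prime to $p$. Isomorphisms have trivial stabilizers. By Corollary \ref{infinite}, $\Fac(\alpha)$ has nonzero homology over $k$ in infinitely many dimensions, and by Lemma \ref{fac} statement (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The groups $\Tor_0^A(A_0,A_0)=A_0$ and $\Tor_1^A(A_0,A_0)=J/J^2$ lie in degrees 0 and 1. So by Lemma \ref{fac} and \eqref{exttor}, (3) holds if and only if $A_0$ is diagonal.

Each of the three conditions implies that $\cE$ is transversal. For (1) this follows from Theorem \ref{T2}. So it does for (3), because there are finitely many $\alpha$ and hence $\Gamma$ is finite-dimensional. We may therefore assume that the admissible modules form a stable class. The equivalence is now Theorem \ref{stable}, with $B=k\cD$.

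Finally, let $\cE$ be free and transversal. By unique factorization, multiplication $A\otimes_{A_0}A_1\to J$ is bijective. The module $A_1$ is admissible, so \eqref{induced} gives $\Tor^A_{i+1}(A_0,A_0)\cong\Tor_i^A(A_0,J)=0$ for $i>0$. Hence $A_0$ is diagonal, and $A$ is quasi-Koszul.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T3}, $\cE$ is transversal. The duality follows from Lemma \ref{adm} and Theorem \ref{stable}. Each component of a Koszul module has a finite resolution by modules in the categories $\add A_j$. So a Koszul module is admissible, and being diagonal it is quasi-Koszul.

Let $M=kY$ be quasi-Koszul, where $Y$ is a functor from $\cE$ to finite sets. Form $\cE'$ by adjoining an object $w$ with $G_w=1$ and $\cE'(w,x)=Y(x)$. The simple module at $w$ has syzygy $M$, and $A$-modules have the same projective resolutions over $k\cE'$ as over $A$. So the Ext algebra of $k\cE'_0$ is $\Gamma\oplus E(M)\oplus k$ as a vector space. This is finite-dimensional, since $\Gamma$ is and $E(M)$ is finitely generated. By Theorem \ref{T2}, $\cE'$ is transversal. Hence $G_y^\beta$ acts on $Y(y)$ with stabilizers of invertible order, and $M$ is admissible.
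\end{proof}

\begin{example}\label{free}
Let $k$ have characteristic $p$, and let $H$ and $K$ be groups of order $p$. Take objects $x<y<z$ with $G_x=G_z=1$ and $G_y=H\times K$. Let $\cE(x,y)=G_y/H$ and $\cE(y,z)=K\backslash G_y$, and let $\cE(x,z)$ be a point. This category is free and transversal, so Theorem \ref{T4} applies. The object $y$ is neither left nor right regular in the sense of \cite{Li1}, and $A_1$ has infinite projective dimension over $A_0$ on both sides.
\end{example}

\section{Counterexamples}

Fix $\lambda\in k^\times$ of infinite order. We twist a periodic module by $\lambda$, so that a certain map of Tor groups is bijective in all non-negative degrees although the corresponding map in degree $-1$ is not. This use of a scalar of infinite order goes back to Schulz \cite{Schulz}; see also \cite{JS}.

Let $\Lambda=k[a_1,a_2]/(a_1^2,a_2^2)$. Consider the poset $x<y_1,y_2<z$, and put
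\[
\Lambda_x=\Lambda,\qquad\Lambda_{y_i}=\Lambda/(a_i),\qquad\Lambda_z=k .
\]
Define $A$ by $1_vA1_u=\Lambda_v$ for $u\leqslant v$ and $1_vA1_u=0$ otherwise, with multiplication induced from $\Lambda$. Let $\gamma_i\in1_{y_i}A1_x$ and $\beta_i\in1_zA1_{y_i}$ be the unit elements, placed in degree 1. Then $\beta_1\gamma_1=\beta_2\gamma_2$, and $A_0=\prod_u\Lambda_u$ is self-injective. The algebra $A$ is left projective over $A_0$. It is Koszul, because $A_01_z$ is projective and $A_01_x$ and $A_01_{y_i}$ have the linear resolutions
\[
A1_z[2]\to A1_{y_1}[1]\oplus A1_{y_2}[1]\to A1_x\qquad\text{and}\qquad A1_z[1]\to A1_{y_i}.
\]
By Theorem \ref{stable}, $A$ and $\Gamma$ are quasi-Koszul.

In characteristic 2, $\Lambda$ is the group algebra of the Klein four-group $V=\langle g_1,g_2\rangle$, with $a_i=g_i-1$. Then $A=k\cE$, where $\cE(u,v)=V/H_v$ for $u\leqslant v$, and $H_x=1$, $H_{y_i}=\langle g_i\rangle$, $H_z=V$.

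Let $W=k^2$ and $\theta=\operatorname{diag}(1,\lambda)$. Put $w_1=(1,1)$ and $w_2=\theta^{-1}w_1$, and let $\ell_i=kw_i$. Make $X=W\otimes_kk[t]/(t^2)=W\oplus tW$ a $\Lambda$-module by letting $a_1$ act as $1\otimes t$ and $a_2$ as $\theta\otimes t$. Then $X$ is free over each $k[a_i]/(a_i^2)$, and $X/a_iX=W$. Define a graded $A$-module $M$ by
\[
M(x)=X\ \text{ in degree }0,\qquad M(y_i)=W/\ell_i\ \text{ in degree }1,\qquad M(z)=0,
\]
with $\gamma_i$ acting as the quotient map.

\begin{lemma}\label{torM}
We have $\Tor_0^A(A_0,M)=X$, $\Tor_1^A(A_0,M)=\ell_1\oplus\ell_2$, and $\Tor_n^A(A_0,M)=0$ for $n\geqslant2$.
\end{lemma}

\begin{proof}
We compute $\Tor^A_*(1_vA_0,M)$ for each $v$. For $v=x$ the right module $1_xA_0$ is projective and contributes $X$. For $v=y_i$, the groups $\Tor_n^A(1_{y_i}J,M)=\Tor_n^\Lambda(\Lambda/(a_i),X)$ are $W$ for $n=0$ and zero for $n>0$. So $y_i$ contributes only $\ell_i=\ker(W\to W/\ell_i)$, in $\Tor_1$.

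Since $M(z)=0$, it remains to show that $\Tor^A_*(1_zJ,M)=0$. We have $1_zJ=\beta_1A+\beta_2A$, where
\[
\beta_iA\cong k\otimes_{\Lambda_{y_i}}1_{y_i}A,\qquad\beta_1A\cap\beta_2A\cong k\otimes_\Lambda1_xA,
\]
and $1_{y_i}A$ is free over $\Lambda_{y_i}$. By the long exact sequence, we must show that the natural maps
\[
\rho_n:\Tor_n^\Lambda(k,X)\to\bigoplus_{i=1}^2\Tor_n^{\Lambda_{y_i}}(k,W/\ell_i)=W/\ell_1\oplus W/\ell_2
\]
are bijective for all $n\geqslant0$.

Resolve $k$ over $\Lambda$ by the free complex with basis $e_{r,s}$ ($r,s\geqslant0$) and differential $de_{r,s}=a_1e_{r-1,s}+(-1)^ra_2e_{r,s-1}$. After tensoring with $X$, the boundaries are exactly the chains with all coefficients in $tW$. A chain $\sum_{r+s=n}v_{r,s}e_{r,s}$ with $v_{r,s}\in W$ is a cycle if and only if $v_{r+1,s}=(-1)^{r+1}\theta v_{r,s+1}$ whenever $r+s=n-1$. So $\Tor_n^\Lambda(k,X)\cong W$ via $v=v_{0,n}$, and $v_{n,0}=\pm\theta^nv$.

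The comparison maps to the minimal resolutions of $k$ over $\Lambda_{y_1}$ and $\Lambda_{y_2}$ retain only $e_{0,n}$ and $e_{n,0}$ respectively. Hence
\[
\rho_n(v)=(v+\ell_1,\ \pm\theta^nv+\ell_2).
\]
A nonzero element of the kernel would give $\theta^{n+1}\ell_1=\ell_1$, that is, $\lambda^{n+1}=1$. So $\rho_n$ is injective, and it is bijective by dimension.
\end{proof}

\begin{proposition}\label{bad}
The module $M$ is quasi-Koszul, and $\ext^1_\Gamma(E(M),\Gamma_0[2])\neq0$.
\end{proposition}

\begin{proof}
Embed $X$ in a finitely generated free $\Lambda$-module $T$, viewed as an $A$-module supported at $x$ in degree 0. Then $E(T)$ is a projective $\Gamma$-module generated in degree 0. Consider the map $M\to X\to T$. On $\Tor_0$ it induces $X\subseteq T$. On $\Tor_1$ it induces the maps $\ell_i\subseteq X/a_iX\to T/a_iT$, which are injective because $X$ is injective over $k[a_i]/(a_i^2)$. By Lemma \ref{torM} and \eqref{exttor}, $E(T)\to E(M)$ is surjective. So $M$ is quasi-Koszul.

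Let $K$ be the kernel of this surjection. Then $K_2=E(T)_2$ and $\ext^1_\Gamma(E(M),\Gamma_0[2])\cong\hom_\Gamma(K,\Gamma_0[2])$. As $\Gamma_0$ is self-injective and $\Gamma_2K_0\subseteq\Gamma_1K_1$, it suffices to prove that $\Gamma_1K_1\neq E(T)_2$.

The relative bar resolutions of $A_0$ and $T$ are projective resolutions. They give $\Gamma_1=A_1^*$ and $E(T)_1=(A_1\otimes T)^*$, with tensor products over $A_0$. Up to sign, the Yoneda product of $\eta\in\Gamma_1$ and $\xi\in E(T)_1$ is represented by
\[
b\otimes b'\otimes\tau\longmapsto\eta\big(b\,\xi(b'\otimes\tau)\big).
\]
The socle of $T$ is $a_1a_2T$, so we can choose $\tau\in T$ with
\[
a_1a_2\tau=tw_1=a_1w_1=a_2w_2 .
\]
Then $\tau\notin\rad T$. Hence $c=\beta_1\otimes\gamma_1\otimes\tau-\beta_2\otimes\gamma_2\otimes\tau$ is a nonzero element of
\[
\Tor_2^A(A_0,T)_2=\ker(A_1\otimes A_1\otimes T\to A_2\otimes T),
\]
and some element of $E(T)_2$ does not vanish on $c$.

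Let $\xi\in K_1$, so that $\xi(\gamma_i\otimes w_i)=0$ for $i=1,2$. Let $\{i,j\}=\{1,2\}$. We have $a_i(a_j\tau-w_i)=0$, so $a_j\tau-w_i\in a_iT$ because $T$ is free. Since $\gamma_ia_i=0$, it follows that
\[
a_j\,\xi(\gamma_i\otimes\tau)=\xi(\gamma_i\otimes a_j\tau)=\xi(\gamma_i\otimes w_i)=0 .
\]
So $\xi(\gamma_i\otimes\tau)$ lies in the radical of $\Lambda_{y_i}=k[a_j]/(a_j^2)$, and $\beta_i\,\xi(\gamma_i\otimes\tau)=0$. Therefore every element of $\Gamma_1K_1$ vanishes on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(1): By Proposition \ref{bad}, $E(M)$ is not diagonal. By Lemma \ref{gen} it is not quasi-Koszul. Thus $E_\Gamma E(M)$ is not generated in degree 0, whereas $M$ is.

(2): Let $\widetilde A=A\oplus M[1]\oplus k1_w$ be the one-point extension of $A$ by $M[1]$. It is generated in degrees 0 and 1, and $\widetilde A_0=A_0\times k$. The simple module $k_w$ has syzygy $M[1]$. So the Ext algebra $\widetilde\Gamma$ of $\widetilde A_0$ is the one-point extension of $\Gamma$ by $E(M)[1]$. It is generated in degrees 0 and 1, and $\widetilde A$ is quasi-Koszul. On the other hand,
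\[
\ext^2_{\widetilde\Gamma}(k_w,\Gamma_0[3])\cong\ext^1_\Gamma(E(M),\Gamma_0[2])\neq0 .
\]
By Lemma \ref{gen}, $\widetilde\Gamma$ is not quasi-Koszul. Hence its Ext algebra is not generated in degrees 0 and 1, and is not isomorphic to $\widetilde A$ as a graded algebra.
\end{proof}

\end{document}
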